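# Uniform all-order asymptotics for Gaussian-smoothed singular measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brosse and Dalalyan proved a two-term small-noise expansion for the Gaussian smoothing of a measure on a manifold with corners. It is valid within $O(\sigma)$ of a compact part of one stratum. We prove an expansion to all orders, with relative error, that is uniform across all strata and on every tube of radius smaller than the reach. It can be differentiated any number of times in space and in the noise level without further smoothness. We determine the sharp error under Hölder assumptions. The result extends to curved convex bodies, singular weights, mixtures of different dimensions, cones and cusps. As an application we obtain complete expansions of the entropy, the Fisher information and the denoising error.

## 1. Introduction

Let $q$ be a finite measure on $\mathbb R^d$ with support $M$. Let $\phi_\sigma$ be the density of $N(0,\sigma^2I)$, and put $p_\sigma=\phi_\sigma*q$.

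### Previous results

Brosse and Dalalyan [1] consider a positive $C^r$ density on a $C^{r+1}$ manifold with corners. They give two-term expansions of $p_\sigma$, $\log p_\sigma$, the score $\nabla\log p_\sigma$, the Hessian $\nabla^2\log p_\sigma$, and the scale derivative $\partial_\sigma\nabla\log p_\sigma$. They list three open directions:

- higher orders;
- transition regimes in which several strata interact;
- more general supports, nonsmooth densities, and mixtures of different dimensions.

Zhao and Ni [2] subsequently proved a two-term expansion within $O(\sigma)$ of a junction of $C^{2,\alpha}$ curves, with error $O(\sigma^{1+\alpha})$ and all spatial derivatives.

For smooth manifolds *without boundary*, Laplace asymptotics in a fixed tube are known [3, 4, 5]. Sakamoto and Sakamoto [5] also treat finitely many competing nondegenerate smooth branches. Leading-order results on the score are available for stratified supports [6] and convex supports [7]. Related Gaussian kernel operators near singularities are studied in [8, 9], and Laplace integrals and posteriors with a boundary mode in [10, 11].

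### What is new

To my knowledge, no earlier expansion of $p_\sigma$ is uniform across the strata of a manifold with corners on a neighbourhood independent of $\sigma$.

| | Brosse–Dalalyan | This paper |
|---|---|---|
| Number of terms | two | arbitrary |
| Distance from $M$ | $O(\sigma)$ | any fixed distance below the reach |
| Uniformity | compact part of one stratum | all strata and their transitions |
| Derivatives | score, Hessian, scale derivative | all derivatives in $(y,\sigma)$ |
| $r$ needed for one term of those three fields, in the $O(\sigma)$ layer | 2, 3, 3 | 1, 1, 1 |
| $r$ needed for two terms | 3, 4, 4 | 2, 2, 2 |
| Local models | orthants | weighted convex bodies and their mixtures |

For a $C^s$ density and a $C^t$ chart, with real $s>0$ and $t\ge s+1$, the relative error is
$$O\big(\sigma^s+\operatorname{dist}(y,M)\,\sigma^{t-2}\big)$$
(Theorem 3). Both terms are necessary (Proposition 4). Theorem 7 treats intersections, mixed dimensions, cones and cusps. These results address all three directions above. Theorem 8 uses the uniformity to expand global quantities.

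### Method

We expand about the nearest point of $M$, rather than of a stratum. The constraint set and the linear term of the phase are left unexpanded, in the spirit of Bleistein's one-dimensional uniform expansions [12]. The order of magnitude of the resulting integral changes with $y$, but we never need to compute it. A doubling inequality, modelled on Caffarelli's condition for convex sets [13], compares every error with the mass of a single cap. Derivatives come from holomorphy in the observation and the noise level, which is also exploited in [14].

## 2. The main theorem

For $s>0$, $C^s$ means $C^{n,s-n}$ with $n=\lceil s\rceil-1$. Thus for integer $s$ we only require Lipschitz derivatives of order $s-1$.

### Models and charts

Let $K\subset\mathbb R^m$ be compact and convex with nonempty interior; $m=0$ is allowed. A finite measure $\mu$ with support $K$ is **cap-doubling** if there is a constant $C_\mu$ with the following property. Whenever $u\in K$ and $\langle\lambda,w-u\rangle\ge0$ for all $w\in K$, the caps
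$$S_\tau=\{w\in K:\langle\lambda,w-u\rangle+|w-u|^2\le\tau\}$$
satisfy $\mu(S_{2\tau})\le C_\mu\,\mu(S_\tau)$ for all $\tau>0$.

**Lemma 1.** *The following measures are cap-doubling.*

(a) *On any $K$: Lebesgue measure, and more generally a finite product $\prod_i g_i^{\alpha_i}\,dw$, where $\alpha_i\ge0$ and the $g_i\ge0$ are concave and positive in the interior.*

(b) *On a box: any product of doubling measures on its sides, for example $\prod_i w_i^{\alpha_i}\,dw$ on $[0,1]^m$ with $\alpha_i>-1$.*

*Proof.* (a) The map $w\mapsto(u+w)/2$ sends $S_{2\tau}$ into $S_\tau$ and has Jacobian $2^{-m}$. Also $g_i((u+w)/2)\ge g_i(w)/2$. So $C_\mu=2^{m+\sum\alpha_i}$ works.

(b) Varying one coordinate at a time shows that $\lambda_i(w_i-u_i)\ge0$ on $K$. The function defining the cap is therefore $\sum_iG_i$, where $G_i=|\lambda_i||w_i-u_i|+|w_i-u_i|^2$. Hence
$$\prod_i\{G_i\le\tau/m\}\subset S_\tau,\qquad S_{2\tau}\subset\prod_i\{G_i\le2\tau\}.$$
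Corresponding factors are intervals centred at $u_i$, intersected with a side. Their radii differ by a factor of at most $2m$. Apply doubling in each factor. ∎

Fix $s>0$ and $t\ge s+1$. A **chart** for $q$ is a decomposition
$$q=\Phi_*(a\mu)+q',\qquad q'\ge0,$$
together with a compact set $K_0\subset K$, such that:

- $\mu$ is cap-doubling on $K$;
- $\Phi\in C^t(K;\mathbb R^d)$ is bi-Lipschitz onto its image;
- $a\in C^s(K)$ is positive;
- $\operatorname{dist}(\Phi(K_0),\operatorname{supp}q')\ge d_0>0$.

The **chart bounds** are upper bounds for $C_\mu$, $\operatorname{diam}K$, the two Hölder norms, the bi-Lipschitz constant, $1/\min a$, $1/d_0$, $1/\mu(K)$ and $q(\mathbb R^d)$.

### Observation points

Let $y\in\mathbb R^d$ have a nearest point $x=\Phi(u)$ in $M$, with $u\in K_0$. Put
$$v=y-x,\qquad L=D\Phi(u),\qquad \lambda=-L^\top v,\qquad \varepsilon=\sigma^s+|v|\sigma^{t-2}.$$
Since $u$ minimizes $|y-\Phi|$ on the convex set $K$, we have $\langle\lambda,w-u\rangle\ge0$ on $K$. We assume, for a fixed $\kappa>0$, the growth condition
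$$|y-z|^2-|y-x|^2\ge\kappa|z-x|^2-\sigma^2\qquad(z\in M).\tag{G}$$

**Lemma 2.** (a) *If $|v|\le\delta<\operatorname{reach}(M)$, then (G) holds with $\kappa=1-\delta/\operatorname{reach}(M)$.*

(b) *There is $\delta_0>0$, depending only on $t$ and the chart bounds, such that (G) holds with $\kappa=1/2$ whenever $\sigma\le1$ and $|v|\le\delta_0\sigma^{(2-t)_+}$. If $t\ge2$, it then holds without the term $-\sigma^2$, so the nearest point is unique.*

*Proof.* The left side of (G) equals $|z-x|^2-2\langle v,z-x\rangle$. Part (a) follows from Federer's inequality $2\langle v,z-x\rangle\le|v||z-x|^2/\operatorname{reach}(M)$ [15, Theorem 4.8(7)].

For (b), points of $\operatorname{supp}q'$ satisfy the bound if $\delta_0\le d_0/4$. For $z=\Phi(u+h)$, Taylor's formula and $\langle\lambda,h\rangle\ge0$ give $\langle v,z-x\rangle\le C|v||h|^{\min(t,2)}$. This is at most $C\delta_0|h|^2$ if $t\ge2$, and at most $C\delta_0(\sigma^2+|h|^2)$ otherwise. Take $\delta_0$ small. ∎

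### The coefficients

For $b\in\mathbb R^d$ and $\beta>0$ define
$$T(z)=\frac{\beta}{\sigma^2}\Big(\tfrac12|z-x|^2-\langle v+\sigma b,z-x\rangle\Big),\qquad Z(b,\beta)=\int e^{-T}\,dq .$$
Then, exactly,
$$p_{\sigma/\sqrt\beta}(y+\sigma b)=\phi_{\sigma/\sqrt\beta}(v+\sigma b)\,Z(b,\beta).\tag{1}$$
So $Z$ encodes all derivatives in space and in the noise level. For example, evaluating at $(b,\beta)=(0,1)$,
$$\nabla\log p_\sigma(y)=-\frac v{\sigma^2}+\frac{\nabla_b\log Z}{\sigma},\qquad
\nabla^2\log p_\sigma(y)=\frac{\nabla_b^2\log Z-I}{\sigma^2},$$
$$\partial_\sigma\nabla\log p_\sigma(y)=\frac{2v}{\sigma^3}-\frac{2\,\partial_\beta\nabla_b\log Z}{\sigma^2}.$$

Let $\Phi_j(h)=D^j\Phi(u)[h^j]/j!$ for $j<t$, and let $\Phi_j=0$ for $j\ge t$. Define $a_j$ in the same way, with $s$ in place of $t$. Set
$$F_j=\frac12\sum_{i=1}^{j-1}\langle\Phi_i,\Phi_{j-i}\rangle-\langle v,\Phi_j\rangle .$$
Thus $F_1(h)=\langle\lambda,h\rangle$, and $F_2(h)=\frac12h^\top Ah$ for a symmetric matrix $A$. Define polynomials in $\zeta\in\mathbb R^m$ by
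$$T_0=\beta\big(\sigma^{-1}F_1+F_2-\langle b,\Phi_1\rangle\big),\qquad T_j=\beta\big(F_{j+2}-\langle b,\Phi_{j+1}\rangle\big)\quad(j\ge1).$$
Define polynomials $P_j$ by the identity of formal power series
$$\sum_{j\ge0}\tau^jP_j=\Big(\sum_{j\ge0}\tau^j\frac{a_j}{a(u)}\Big)\exp\Big(-\sum_{j\ge1}\tau^jT_j\Big).$$
In particular $P_0=1$ and $P_1=a_1/a(u)-T_1$. For a small fixed radius $\rho$, put
$$Z_j(b,\beta)=a(u)\int_{|w-u|\le\rho}\big(P_je^{-T_0}\big)\Big(\frac{w-u}\sigma\Big)\,\mu(dw),\qquad c_j=\frac{Z_j}{Z_0}.\tag{2}$$
Finally, define $\ell_j$ by $\log\sum_{j\ge0}\tau^jc_j=\sum_{j\ge1}\tau^j\ell_j$. When $\mu$ is Lebesgue measure and $A$ is positive definite, $c_j$ is the mean of $P_j$ under a truncated Gaussian.

For $\Lambda\ge2$, let $\|\cdot\|_k$ be the $C^k$ norm on $\mathcal B=\{|b|\le\Lambda,\ \Lambda^{-1}\le\beta\le\Lambda\}$. Derivatives are measured in operator norm.

**Theorem 3.** *Fix a chart and $\kappa,\delta>0$. For every sufficiently small $\rho>0$, every $\Lambda\ge2$ and every $k\in\mathbb N$, there are $\varepsilon_0,C>0$ with the following property. If $|v|\le\delta$, (G) holds and $\varepsilon\le\varepsilon_0$, then*
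$$\Big\|\frac Z{Z_0}-\sum_{0\le j<s}\sigma^jc_j\Big\|_k\le C\varepsilon,\qquad
\Big\|\log Z-\log Z_0-\sum_{1\le j<s}\sigma^j\ell_j\Big\|_k\le C\varepsilon .$$
*The norms $\|c_j\|_k$, $\|\ell_j\|_k$ for $j<s$, and $\|\nabla\log Z_0\|_k$, are at most $C$. The constants depend only on $s,t,\kappa,\delta,\rho,\Lambda,k$ and the chart bounds. In particular they do not depend on $d$ or on the position of $u$ in $K_0$.*

For $t=s+2$ the error is $O(\sigma^s)$ on a region independent of $\sigma$. For $t=s+1$ it is $O(\sigma^s)$ within $O(\sigma)$ of the support.

## 3. Proof of Theorem 3

Write $h=w-u=\sigma\zeta$ and
$$\Delta(h)=\Phi(u+h)-x,\qquad F=\tfrac12|\Delta|^2-\langle v,\Delta\rangle,\qquad Q=F_1+F_2,$$
$$W=1+\frac{\langle\lambda,h\rangle+|h|^2}{\sigma^2}\ \ge\ 1+|\zeta|^2,\qquad V=\mu\{W\le2\}=\mu(S_{\sigma^2}).$$
In the chart,
$$T=\beta\big(\sigma^{-2}F(h)-\sigma^{-1}\langle b,\Delta(h)\rangle\big),\qquad T_0=\beta\big(\sigma^{-2}Q(h)-\langle b,L\zeta\rangle\big).$$
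Until Step 6, $(b,\beta)$ ranges over the complex neighbourhood of $\mathcal B$ of radius $1/(2\Lambda)$, and $\langle\cdot,\cdot\rangle$ is extended bilinearly. On this set $\operatorname{Re}\beta\ge1/(2\Lambda)$. We take $\varepsilon_0\le1$ small enough that $\sigma\le\rho$. The constants $c,C,N$ may change from line to line.

**Step 1: Taylor bounds.** Since $K$ is convex, $|\Delta-\sum_{j\ge1}\Phi_j|\le C|h|^t$. Hence
$$\Big|F-\sum_{j\ge1}F_j\Big|\le C\big(|h|^{t+1}+|v||h|^t\big).\tag{3}$$
Both sums are finite. If $t\le2$, then $|v||h|^t\le\varepsilon\sigma^{2-t}|h|^t\le\varepsilon(\sigma^2+|h|^2)$. If $t>2$, then $|v||h|^t\le\delta|h|^t$. So there is $\alpha>0$, depending only on $t$, such that
$$|F-Q|\le C|h|^{2+\alpha}+C\varepsilon(\sigma^2+|h|^2).\tag{4}$$

**Step 2: both phases are comparable to $W$.** By (G) and the bi-Lipschitz bound, $F\ge2c'|h|^2-\sigma^2/2$ for some $c'>0$. Take $\rho$ and $\varepsilon_0$ small. By (4), each $E\in\{F,Q\}$ then satisfies, for $|h|\le\rho$,
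$$E\ge c'|h|^2-\sigma^2,\qquad |E-\langle\lambda,h\rangle|\le C(|h|^2+\sigma^2).$$
These give two lower bounds for $E$. Take a convex combination of them, with a small fixed weight on the second. This yields
$$cW-C\le E/\sigma^2\le CW.$$
The terms containing $b$ are $O(|\zeta|)=O(\sqrt W)$. Therefore, for $|h|\le\rho$,
$$\min(\operatorname{Re}T,\operatorname{Re}T_0)\ge cW-C,\qquad |T|+|T_0|\le CW.\tag{5}$$

**Step 3: doubling.** Cap-doubling gives $\mu\{W\le2^i\}\le C_\mu^iV$. Summing over dyadic shells gives, for every $N$,
$$\int W^Ne^{-cW}\,d\mu\le C_NV.\tag{6}$$
Since $W\le C\sigma^{-2}$ on $K$, the same doubling bound gives
$$V\ge c\,\sigma^{N_0},\qquad N_0=2\log_2C_\mu.\tag{7}$$
The coefficients of $P_j$ are bounded, so (5) and (6) imply $|Z_j|\le CV$. On $\{W\le2\}$ we have $|h|\le\sigma\le\rho$. Thus (5) also gives $Z_0\ge cV$ for real $(b,\beta)\in\mathcal B$.

**Step 4: the far part.** Suppose $z\in\operatorname{supp}q'$, or $z=\Phi(u+h)$ with $|h|>\rho$. Then $|z-x|\ge c$. By (G),
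$$\operatorname{Re}T(z)\ge c|z-x|^2/\sigma^2-C.$$
These points contribute $O(e^{-c/\sigma^2})$ to $Z$. By (7) this is $O(\varepsilon V)$.

**Step 5: the near part.** Let $n=\lceil s\rceil-1$ and $U=T-T_0$. We use (3), the Taylor bounds for $\Delta$ and $a$, and $t-1\ge s$. They give
$$U=\sum_{j=1}^n\sigma^jT_j(\zeta)+O(\varepsilon W^N),\qquad a(u+h)=\sum_{j=0}^n\sigma^ja_j(\zeta)+O(\varepsilon W^N).\tag{8}$$
In particular $|U|\le C(\sigma+\varepsilon)W^N$. Since $n+1\ge s$, we have $(\sigma+\varepsilon)^{n+1}\le C\varepsilon$. Taylor's formula on the segment from $T_0$ to $T$, together with (5), now gives
$$\Big|e^{-T}-e^{-T_0}\sum_{i=0}^n\frac{(-U)^i}{i!}\Big|\le|U|^{n+1}e^{-\min(\operatorname{Re}T,\operatorname{Re}T_0)}\le C\varepsilon W^Ne^{-cW}.$$
Substitute (8) and collect powers of $\sigma$. Terms of degree above $n$ satisfy the same error bound. By the definition of $P_j$,
$$\Big|a(u+h)e^{-T}-a(u)e^{-T_0}\sum_{j=0}^n\sigma^jP_j\Big|\le C\varepsilon W^Ne^{-cW}.$$
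Integrate using (6), and add the far part:
$$\Big|Z-\sum_{j=0}^n\sigma^jZ_j\Big|\le C\varepsilon V.\tag{9}$$

**Step 6: derivatives and logarithms.** The functions $Z$ and $Z_j$ are holomorphic in $(b,\beta)$. Apply Cauchy's estimate on complex lines, followed by polarization. This turns (9) and $|Z_j|\le CV$ into the same bounds in $\|\cdot\|_k$, with constants independent of $d$. Since $Z_0\ge cV$ on $\mathcal B$, the quotient rule gives the first expansion and the bounds on $c_j$, $\ell_j$ and $\nabla\log Z_0$.

Put $S=Z/Z_0-1$. Then $\|S\|_k\le C(\sigma+\varepsilon)\le1/2$ for small $\varepsilon_0$. We have
$$\log(1+S)=\sum_{i=1}^n\frac{(-1)^{i-1}S^i}i+S^{n+1}g(S)$$
with $g$ smooth on $(-1,\infty)$. The last term is $O(\varepsilon)$ in $\|\cdot\|_k$. Substituting the first expansion gives the second. ∎

## 4. The error is sharp

**Proposition 4.** *Let $s>0$ and $t\ge s+1$. There are two measures on $\mathbb R^2$, with smoothings $p_\sigma$ and $\tilde p_\sigma$, such that the following holds at $y=(0,\tau)$ for all $\tau\ge0$ and $\sigma\le1/2$. Both satisfy (G) with nearest point $0$. They have the same model $(K,\mu)$ and the same Taylor terms $\Phi_j,a_j$. Nevertheless,*
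$$1-\frac{\tilde p_\sigma(y)}{p_\sigma(y)}\ge c\min(\varepsilon,1),\qquad \sigma\,|\nabla\log\tilde p_\sigma(y)-\nabla\log p_\sigma(y)|\ge c\min(\varepsilon,1).$$

So no approximation built from these Taylor terms has a smaller order of error. For $t\le2$, the requirement that $|v|\sigma^{t-2}$ be small is needed even for the leading term.

*Proof.* Take Lebesgue measure on $[-1,1]$ and
$$\Phi(w)=(w,0),\quad a=1,\qquad \tilde\Phi(w)=(w,-w_+^t),\quad \tilde a=1-\tfrac12w_+^s.$$
On both supports $\langle y,z\rangle\le0$, so (G) holds with $\kappa=1$. At $(b,\beta)=(0,1)$, the integrand of $Z$ is $e^{-w^2/2\sigma^2}$. That of $\tilde Z$ is $\psi(w)e^{-w^2/2\sigma^2}$, where
$$\psi(w)=\big(1-\tfrac12w_+^s\big)\exp\Big(-\frac{\tau w_+^t+w_+^{2t}/2}{\sigma^2}\Big).$$
We have $0<\psi\le1$, with $\psi=1$ for $w\le0$ and $\psi\le e^{-\varepsilon/2}$ on $[\sigma,2\sigma]$. This proves the first inequality. By symmetry $\partial_1\log p_\sigma(y)=0$, whereas
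$$\sigma\,\partial_1\log\tilde p_\sigma(y)=-\frac1{\tilde Z}\int_0^1\frac w\sigma(1-\psi)e^{-w^2/2\sigma^2}\,dw\le-c\min(\varepsilon,1).\qquad∎$$

## 5. Manifolds with corners

Let $q=f\,\mathrm{vol}$ on an $m$-dimensional embedded $C^t$ manifold with corners, with $f\in C^s$ positive. Restrict a corner chart to a box $K$ in the orthant $\mathbb O=\mathbb R^{m-l}\times[0,\infty)^l$. This gives a chart in our sense, with $\mu$ equal to Lebesgue measure and
$$a=(f\circ\Phi)\sqrt{\det D\Phi^\top D\Phi}.$$
We take $K_0$ at distance greater than $\rho$ from $\mathbb O\setminus K$.

If $A\succeq cI$, **the integrals (2) may be taken over all of $\mathbb O$.** Indeed, $F_1\ge0$ on $\mathbb O-u$ by convexity. The added region therefore contributes $O(e^{-c/\sigma^2})$, also for complex parameters, and (9) is unchanged. The condition $A\succeq cI$ holds whenever $|v|$ is below a fixed constant, because $A=L^\top L+O(|v|)$.

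**Corollary 5 (the whole tube).** *Let $M$ be compact and $t=s+2$. Then $\operatorname{reach}(M)>0$. For every $\delta<\operatorname{reach}(M)$, Theorem 3 holds with error $O(\sigma^s)$ uniformly on $\{\operatorname{dist}(y,M)\le\delta\}$. In particular, for $s=1$, on a fixed neighbourhood of $M$,*
$$p_\sigma(y)=\frac{a(u)\,e^{-(|v|^2-\lambda^\top A^{-1}\lambda)/2\sigma^2}}{(2\pi\sigma^2)^{(d-m)/2}\sqrt{\det A}}\ \mathbb P\big\{N(u-A^{-1}\lambda,\ \sigma^2A^{-1})\in\mathbb O\big\}\,\big(1+O(\sigma)\big).\tag{10}$$

*Proof.* Finitely many sets $\Phi(K_0)$ cover $M$. Lemma 2(b) gives positive reach, and Lemma 2(a) gives (G). For (10), complete the square in $Z_0(0,1)$ and use (1). ∎

The distances from $y$ to the various faces may be on unrelated scales. The error in (10) is relative even where the orthant probability is exponentially small.

We next strengthen the theorems of [1] under their own hypotheses, including their bounds on derivatives of the remainder. Those hypotheses are as follows. For an integer $r\ge1$, $\Phi$ has $r+1$ continuous derivatives and $f\circ\Phi$ has $r$. The density $f$ is positive on a compact set of stratum points $x=\Phi(\theta,0)$.

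**Corollary 6 (the boundary layer).** *Let $1\le N\le r$. Each of the functions*
$$\sigma^{d-m}p_\sigma(x+\sigma b),\qquad \log\big(\sigma^{d-m}p_\sigma(x+\sigma b)\big),\qquad \sigma^{|\alpha|+j}(\partial_y^\alpha\partial_\sigma^j\log p_\sigma)(x+\sigma b),$$
*where $|\alpha|+j\ge1$, has the form*
$$\sum_{i<N}\sigma^iG_i(\theta,b)+\sigma^N\mathcal R(\theta,b,\sigma).$$
*For bounded $b$ and small $\sigma$, $\mathcal R$ has bounded mixed derivatives of every order in $b$ and of total order at most $r-N$ in $(\theta,\sigma)$.*

*Proof.* Cover the compact set by finitely many boxes on which $f>0$. Apply Theorem 3 with $y=x$, $s=r$ and $t=r+1$. Then $v=0$, (G) is trivial, and $\varepsilon=\sigma^r$. Since $\mathbb O-u=\mathbb O$, the functions $\sigma^{-m}Z_j$, integrated over $\mathbb O$, do not depend on $\sigma$. Identity (1) gives the expansions.

For the derivatives of $\mathcal R$, take a smooth cutoff $\chi$ that equals $1$ near $K_0$ and is supported in the interior of $K$ relative to $\mathbb O$. Up to a term that is $O(e^{-c/\sigma^2})$ together with all the relevant derivatives,
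$$\sigma^{-m}Z=\int_{\mathbb O}(\chi a)(u+\sigma\zeta)\,e^{-\beta(|X|^2/2-\langle b,X\rangle)}\,d\zeta,\qquad X=\int_0^1D\Phi(u+\tau\sigma\zeta)\zeta\,d\tau .$$
On the support of the integrand, $|X|\ge c|\zeta|$. Every $(b,\beta)$-derivative of the integrand has $r$ continuous derivatives in $(\theta,\sigma)$ up to $\sigma=0$, each bounded by $Ce^{-c|\zeta|^2}$. So $\sigma^{-m}Z$ and its logarithm have the same regularity. Taylor's formula in $\sigma$ with integral remainder finishes the proof. ∎

The coefficients $\mathsf C_0,\mathsf C_1$ of [1] are $\sigma^{-m}e^{-|b|^2/2}Z_j(b,1)$ for $j=0,1$.

## 6. Intersections, mixed dimensions, cones and cusps

Uniform relative errors survive mixing. We use this to treat supports of reach zero.

Let $q=\int q_\omega\,\nu(d\omega)$ be a probability measure, with $\nu$ finite. Assume that the supports $M_\omega$ of the components lie in a fixed ball. Assume also that each $M_\omega$ is covered by the sets $\Phi(K_0)$ of finitely many charts for $q_\omega$, with $t=s+2$ and with chart bounds independent of $\omega$. The dimensions may differ, and **nothing is assumed about how the components meet**. Charts and nearest points are assumed to be chosen measurably in $\omega$, which is immediate in the examples below.

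Fix $\delta,\delta_1>0$. For $\operatorname{dist}(y,M)\le\delta$, put
$$\Omega_y=\{\omega:\operatorname{dist}(y,M_\omega)\le\operatorname{dist}(y,M)+\delta_1\},$$
$$\hat p(b,\beta)=\int_{\Omega_y}\phi_{\sigma/\sqrt\beta}(v_\omega+\sigma b)\sum_{j<s}\sigma^jZ_{j,\omega}(b,\beta)\,\nu(d\omega),$$
$$R_k=\int_{\Omega_y}\Big(1+\frac{|v_\omega|}\sigma\Big)^k\,\frac{(\phi_\sigma*q_\omega)(y)}{p_\sigma(y)}\,\nu(d\omega).$$

**Theorem 7.** *Suppose that (G) holds, with a common $\kappa$, for each $q_\omega$ with $\omega\in\Omega_y$. This is automatic if $\delta+\delta_1\le\delta_0$. Then, uniformly in such $y$ as $\sigma\to0$,*
$$p_\sigma(y)=\hat p(0,1)\,\big(1+O(\sigma^s)\big).$$
*For all $\alpha$ and $j$, at $(b,\beta)=(0,1)$,*
$$\Big|\partial_b^\alpha\partial_\beta^j\big(\log p_{\sigma/\sqrt\beta}(y+\sigma b)-\log\hat p(b,\beta)\big)\Big|\le C\sigma^sR_{|\alpha|+2j}.$$
*If $q(B(z,\sigma))\ge c\sigma^N$ for all $z\in M$ and small $\sigma$, then*
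$$R_k\le C_k\big(\operatorname{dist}(y,M)/\sigma+\sqrt{\log(1/\sigma)}\big)^k .$$

*Proof.* The claim that (G) is automatic is Lemma 2(b). Write $p(b,\beta)=p_{\sigma/\sqrt\beta}(y+\sigma b)$ and $d_y=\operatorname{dist}(y,M)$. For $\gamma=(\alpha,j)$, let $[\gamma]=|\alpha|+2j$. All derivatives are taken at $(0,1)$.

By compactness, $\inf_{z\in M}q(B(z,\delta_1/2))>0$. Hence
$$p\ge c\,\sigma^{-d}e^{-(d_y+\delta_1/2)^2/2\sigma^2}.$$
The components outside $\Omega_y$ contribute at most $C\sigma^{-N'}e^{-(d_y+\delta_1)^2/2\sigma^2}$ to $\partial^\gamma p$, for some $N'$. This is $O(e^{-c/\sigma^2}p)$. In particular $1/2\le R_0\le1$ for small $\sigma$.

For $\omega\in\Omega_y$, Theorem 3 gives
$$|\partial^\gamma Z_\omega|\le CZ_\omega,\qquad \Big|\partial^\gamma\Big(Z_\omega-\sum_{i<s}\sigma^iZ_{i,\omega}\Big)\Big|\le C\sigma^sZ_\omega .$$
Applying $\partial^\gamma$ to the Gaussian factor in (1) multiplies it by $O((1+|v_\omega|/\sigma)^{[\gamma]})$. Leibniz's rule and integration in $\omega$ give
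$$|\partial^\gamma p|\le CR_{[\gamma]}\,p,\qquad |\partial^\gamma(p-\hat p)|\le C\sigma^sR_{[\gamma]}\,p.$$
The case $\gamma=0$ is the first assertion. For $\gamma\ne0$, the derivative $\partial^\gamma\log p$ is a linear combination of products $\prod_i(\partial^{\gamma_i}p/p)$ with $\sum_i\gamma_i=\gamma$. Hölder's inequality gives $\prod_iR_{[\gamma_i]}\le R_{[\gamma]}$. Replacing $p$ by $\hat p$ one factor at a time proves the second assertion.

For the last assertion, let $\pi(dz)\propto e^{-|y-z|^2/2\sigma^2}q(dz)$ be the posterior. Since $|v_\omega|\le|y-z|$ on $M_\omega$,
$$R_k\le\int(1+|y-z|/\sigma)^k\,d\pi.$$
Moreover,
$$\int e^{|y-z|^2/2\sigma^2}d\pi=\Big(\int e^{-|y-z|^2/2\sigma^2}dq\Big)^{-1}\le C\sigma^{-N}e^{(d_y+\sigma)^2/2\sigma^2}.$$
Markov's inequality and integration of the tail give the bound on $R_k$. ∎

Theorem 7 applies on a fixed neighbourhood of the support, including points of the medial axis, in each of the following cases.

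1. **Finite mixtures** of positive $C^s$ densities on compact $C^{s+2}$ manifolds with corners, of any dimensions. This includes crossings, tangencies, reentrant corners and atoms.
2. **Families of arcs.** Let $q=\Psi_*(a(w,\omega)\,w^\alpha\,dw\,\nu(d\omega))$, with $w\in[0,1]$, $\alpha>-1$, and $\omega$ in a compact manifold, possibly with boundary. Assume that $\Psi$ and $a>0$ are smooth and that each $\Psi(\cdot,\omega)$ is an embedding. Lemma 1(b) and compactness give common chart bounds.

In case 2, $\Psi=w\omega$ gives the cone over any smooth compact link. The choice $\Psi=(w,w^n\omega)$, with an integer $n\ge2$, gives the cusp $\{|z'|\le z_1^n\}$. Smooth diffeomorphic images and finite sums of these examples are also covered.

For instance, the region $\{\sqrt{|z_1|}+\sqrt{|z_2|}\le3/2\}$ pictured in [1] is a square together with four such cusps. Its tips lie outside the hypotheses of [1], but Theorem 7 covers them.

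## 7. Entropy, Fisher information and denoising error

These quantities are integrals over all strata and over the transitions between them. Let $\mathsf N$ denote the standard normal distribution function.

**Theorem 8.** *Let $q=f\,\mathrm{vol}$ be a probability measure on a compact smooth manifold with corners of dimension $m\ge1$, with $f$ smooth and positive. Let $X\sim q$ and $Y=X+\sigma\xi$, with $\xi\sim N(0,I_d)$ independent of $X$. There are numbers $\mathsf h_j$ such that, to all orders as $\sigma\to0$,*
$$\mathsf H(\sigma):=-\int p_\sigma\log p_\sigma\ \sim\ \frac{d-m}2\log(2\pi e\sigma^2)+\sum_{j\ge0}\mathsf h_j\sigma^j,$$
$$\mathsf I(\sigma):=\int|\nabla\log p_\sigma|^2p_\sigma\ \sim\ \frac{d-m}{\sigma^2}+\sum_{j\ge1}j\,\mathsf h_j\sigma^{j-2},$$
$$\mathbb E\,\big|X-\mathbb E[X\mid Y]\big|^2\ \sim\ m\sigma^2-\sum_{j\ge1}j\,\mathsf h_j\sigma^{j+2}.$$
*The first two coefficients are*
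$$\mathsf h_0=-\int_Mf\log f,\qquad \mathsf h_1=c_*\int_{\partial M}f,\qquad c_*=-\int_{\mathbb R}\mathsf N\log\mathsf N\approx0.903 .$$

*Proof.* After translating the unconstrained coordinates, we may assume that $\mathbb O=[0,\infty)^m$ in every chart. Choose a smooth partition of unity whose pullbacks $\chi$ are supported in the sets $K_0$. Then
$$\mathsf H(\sigma)=-\sum_{\text{charts}}\int_{\mathbb O}(\chi a)(u)\ \mathbb E\log p_\sigma(\Phi(u)+\sigma\xi)\,du.\tag{11}$$

Take $y=x=\Phi(u)$ and $\beta=1$. For $\eta\in[0,\infty]^m$, let $\gamma_{u,\eta,b}$ be the probability measure on $\{\zeta\ge-\eta\}$ with density proportional to $e^{-|L\zeta-b|^2/2}$. Put $c_j(u,\eta,b)=\int P_j\,d\gamma_{u,\eta,b}$, and define $\ell_j(u,\eta,b)$ for $j\ge1$ as before. Put
$$\ell_0(u,\eta,b)=\log\Big((2\pi)^{-d/2}a(u)\int_{\zeta\ge-\eta}e^{-|L\zeta-b|^2/2}\,d\zeta\Big).$$
At $\eta=u/\sigma$, the $c_j$ and the $\ell_j$ with $j\ge1$ are the coefficients of Theorem 3, integrated over $\mathbb O$. By (1),
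$$\log p_\sigma(x+\sigma b)=-(d-m)\log\sigma+\ell_0(u,u/\sigma,b)+\log(Z/Z_0).$$

**Step 1: bounds on the coefficients.** Let $\Pi_i$ be the operation that sets $\eta_i=\infty$. We claim that for all $j,\alpha,n$ there are $C,N$ with
$$|\partial_u^\alpha\ell_j|\le C(1+|b|)^N,\qquad |(1-\Pi_i)\partial_u^\alpha\ell_j|\le C\frac{(1+|b|)^N}{(1+\eta_i)^{n}}.\tag{12}$$

Integrating over $[0,1]^m$ bounds the normalizing constant of $\gamma$ from below. So the density of $\gamma$ is at most $\exp(C(1+|b|)^2-c|\zeta|^2)$. Consequently $|\ell_0|\le C(1+|b|)^2$, and
$$\int|\zeta|^n\,d\gamma\le C_n(1+|b|)^n.$$
Every $\partial_u^\alpha\ell_j$ other than $\ell_0$ itself is a polynomial in $b$ and in moments of $\gamma$. Its coefficients are smooth in $u$ and independent of $\eta$. This proves the first bound.

The first bound implies the second when $\eta_i\le C'(1+|b|)$, for any fixed $C'$. For larger $\eta_i$, note that $\gamma$ is $\Pi_i\gamma$ conditioned on $\{\zeta_i\ge-\eta_i\}$. By Markov's inequality, the complement has probability at most $C_n((1+|b|)/\eta_i)^{2n}$, which is below $1/2$ if $C'$ is large. By Cauchy–Schwarz, conditioning changes each moment by $O((1+|b|)^N\eta_i^{-n})$. The change in $\ell_0$ is the logarithm of the probability of the conditioning event, and it obeys the same bound. This proves (12).

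**Step 2: averaging over the noise.** Here
$$T\ge\frac{|z-x|^2}{4\sigma^2}-|b|^2,\qquad T_0\ge\frac{|L\zeta|^2}4-|b|^2 .$$
Use these bounds in Steps 4 and 5 of Section 3. All other constants in those steps grow at most polynomially in $|b|$. Also, both $Z$ and $Z_0$ lie between $c\sigma^me^{-C|b|}$ and $C\sigma^me^{|b|^2}$. So for every $s$ and every real $b$,
$$\Big|\frac Z{Z_0}-\sum_{j<s}\sigma^jc_j\Big|\le C_s\sigma^se^{2|b|^2}.$$

Fix an integer $J$ and take $s=9J$. The $c_j$ grow polynomially in $|b|$. On the set $|b|^2\le4J\log(1/\sigma)$ we therefore get
$$\log(Z/Z_0)=\sum_{1\le j<J}\sigma^j\ell_j+O\big(\sigma^J(1+|b|)^N\big).$$
Outside this set, $\log(Z/Z_0)$ and the $\ell_j$ are $O((1+|b|)^N)$, and $1\le\sigma^Je^{|b|^2/4}$. So that region contributes $O(\sigma^J)$ to the Gaussian average. With $g_j(u,\eta)=\mathbb E\,\ell_j(u,\eta,\xi)$, we obtain, uniformly on $K_0$,
$$\mathbb E\log p_\sigma(\Phi(u)+\sigma\xi)=-(d-m)\log\sigma+\sum_{j<J}\sigma^jg_j(u,u/\sigma)+O(\sigma^J).\tag{13}$$

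**Step 3: integration in $u$.** For $I\subset\{1,\dots,m\}$, put
$$g_{j,I}=\prod_{i\in I}(1-\Pi_i)\prod_{i\notin I}\Pi_i\,g_j .$$
Then $g_j=\sum_Ig_{j,I}$, and $g_{j,I}$ depends only on $(u,\eta_I)$. Apply (12) with the index $i\in I$ for which $\eta_i$ is largest. This shows that $g_{j,I}$ and all its $u$-derivatives decay faster than any power of $|\eta_I|$. Substituting $u_I=\sigma\eta_I$ gives
$$\int_{\mathbb O}(\chi a\,g_{j,I})(u,u_I/\sigma)\,du=\sigma^{|I|}\iint(\chi a\,g_{j,I})\big((\sigma\eta_I,u_{I^c}),\eta_I\big)\,d\eta_I\,du_{I^c}.$$
The last integral is a smooth function of $\sigma\ge0$. Together with (11) and (13), this proves that $\mathsf H$ has an expansion of the stated form.

**Step 4: the first two coefficients.** Let $G=L^\top L$, and let $G^{ii}$ denote the diagonal entries of $G^{-1}$. When every $\eta_i=\infty$, we have $\gamma=N(G^{-1}L^\top b,G^{-1})$ and
$$\ell_0=\log f(x)-\tfrac{d-m}2\log2\pi-\tfrac12|b^\perp|^2,$$
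where $b^\perp$ is the component of $b$ normal to $M$. This gives the logarithmic term and $\mathsf h_0$.

The polynomial $P_1$ is odd in $(b,\zeta)$, so $g_{1,\emptyset}=0$. The only other terms of order $\sigma$ come from
$$g_{0,\{i\}}=\mathbb E\log\mathsf N\big(\eta_i/\sqrt{G^{ii}}+\xi_1\big).$$
By Fubini's theorem, $\int_0^\infty g_{0,\{i\}}\,d\eta_i=-c_*\sqrt{G^{ii}}$. By Cramer's rule, $\sqrt{G^{ii}\det G}$ is the volume element of the face $\{u_i=0\}$. Summing over faces and charts gives $\mathsf h_1$.

**Step 5: the other two expansions.** We use two classical facts [16]: de Bruijn's identity $\frac d{d\tau}\mathsf H(\sqrt\tau)=\frac12\mathsf I(\sqrt\tau)$, and the fact that $\mathsf I$ is nonincreasing. They show that $\tau\mapsto\mathsf H(\sqrt\tau)$ is concave. Its derivative therefore lies between its forward and backward difference quotients with step $\tau^{1+J/4}$.

The partial sum of the expansion has error $O(\tau^{J/2})$ and second derivative $O(\tau^{-2})$. So both quotients equal the derivative of the partial sum up to $O(\tau^{J/4-1})$. Since $J$ is arbitrary, the expansion may be differentiated termwise, which gives the expansion of $\mathsf I$.

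Finally, Tweedie's formula $\mathbb E[X\mid Y]=Y+\sigma^2\nabla\log p_\sigma(Y)$ and orthogonality give
$$\mathbb E\,|X-\mathbb E[X\mid Y]|^2=d\sigma^2-\sigma^4\,\mathsf I(\sigma).\qquad∎$$

## 8. Scope

Theorem 3 requires the quadratic growth (G), so it does not describe focal points of a smooth component. Theorem 7 covers singular measures that decompose into uniformly regular components, not every stratified set. For cones and cusps its coefficients retain an integral over the link.
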